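\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}\newcommand{\MM}{\mathcal M}\newcommand{\NN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\begin{document}

\title{The conformal classes of a K-surface that contain an HCMU metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, for every genus, all cone angles and every set of saddle points, the
dimension of the set of conformal classes that contain an HCMU metric. We prove
that a torus with $n$ integer angles has such a metric in every conformal class,
apart from finitely many angle vectors for each $n$, and that exceptions occur.
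Up to these exceptions, this determines the K-surfaces that can always be
uniformized by HCMU metrics.
\end{abstract}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with distinct points
$p_1,\dots,p_n$, and let $\alpha_1,\dots,\alpha_n$ be positive numbers different
from $1$. A metric on this \emph{K-surface} is a conformal metric, smooth off the
$p_i$, which near $p_i$ equals $|z|^{2\alpha_i-2}|dz|^2$ times a positive
continuous function. We call $\alpha_i$ the angle at $p_i$, omitting the factor
$2\pi$. The metric is \emph{HCMU} if it has finite area and Calabi energy and its
curvature satisfies
\[ K_{,zz}=0,\qquad K\not\equiv\text{const}. \]
We assume $2g-2+n>0$. The conformal classes are then the points of the moduli
space $\MM_{g,n}$, of real dimension $6g-6+2n$.

X.~X.~Chen [6] proposed HCMU metrics as candidates for a best metric in a
conformal class. This raises the question of which classes contain one. For fixed
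angles, let $\HH\subset\MM_{g,n}$ be the set of these classes. Saddle points of
$K$ are cone points with integer angle. For $J\subset\{i:\alpha_i\in\Z\}$, let
$\HH_J$ be the set of classes containing an HCMU metric whose saddle points are
exactly the $p_i$, $i\in J$. Put
\[ r=n-|J|,\qquad m=\sum_{i\in J}(\alpha_i-1)+2-2g . \]
Such a metric has $m$ extremal points: $r$ cone points, and $m-r$ smooth points,
which have angle $1$. We call $J$ \emph{admissible} if $m\ge\max(r,2)$ and, when
$m=2$, the two extremal angles differ. An admissible $J$ is not empty, and
$\HH_J=\emptyset$ for all other $J$ (see Proposition 1).

We first recall the known existence results.

\head{Theorem 1.} {\it (1) (Chen--Chen--Wu [3]) If $g=0$ and $J$ is admissible,
then $\HH_J\ne\emptyset$.

(2) (Lu--Xu [10]) In any genus, $\HH\neq\emptyset$ if and only if some $J$ is
admissible.

(3) (Wei--Wu [12]) If $g=0$ and at most two angles are not integers, then
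$\HH=\MM_{0,n}$.}
\medskip

In (1) and (2) the conformal class is not controlled. In [3] the cone points are
brought to their prescribed positions by a diffeomorphism, and [10] lets the
complex structure vary. Our main result keeps the class fixed, in every genus.

\head{Theorem A.} {\it (1) If $g=0$, then $\HH=\MM_{0,n}$ if and only if at most
two angles are not integers.

(2) If $g=1$ and $\HH=\MM_{1,n}$, then all angles are integers. Conversely, there
is a number $N_0(n)$ such that, for integer angles with
$\sum(\alpha_i-1)\ge N_0(n)$, every torus with any $n$ distinct points carries an
HCMU metric with these angles.

(3) If $g\ge2$, then $\HH\neq\MM_{g,n}$.

When $g\geq 2$, or the integrality condition in (1) or (2) fails, $\HH$ has
measure zero.}
\medskip

The ``if'' in (1) is Theorem 1(3). The negative statements come from the
following sharp form of Theorem 1(1) and (2).

\head{Theorem B.} {\it Let $J$ be admissible.

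(1) If $2g+r\ge2$, then $\HH_J$ has Hausdorff dimension exactly $2g+2|J|-2$, that
is, real codimension $4g+2r-4$ in $\MM_{g,n}$. If $2g+r=2$, it has nonempty
interior.

(2) Let $g=0$. If $r\le1$, then $\HH_J=\MM_{0,n}$. If $r=2$, then $\HH_J$
contains a nonempty Zariski open set.}
\medskip

So $\HH$ has positive measure exactly in two cases: on the sphere with at most two
non-integer angles, and on the torus with integer angles and
$\sum(\alpha_i-1)\ge3$. One might expect that $\HH$ is then all of $\MM_{g,n}$.
This is false, even up to measure zero.

\head{Theorem C.} {\it For $g=1$ and angles $(2,2,2)$, both $\HH$ and its
complement have nonempty interior.}
\medskip

Metrics with a single minimum point, on which our constructions rest, go back to
Lin--Zhu [9] and [3]. Explicit formulas on the sphere and the torus were given by
Chen--Wu [4], and Theorem B(2) is only a small supplement to [9, 12]. The upper
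bound in Theorem B(1) amounts to the parameter count of [10]. The new points are
that this bound is attained, the existence theorem on all tori, and Theorem C.
For the analogous dimension problem for strata of differentials, see [2]. Our
residue equation on the torus generalizes the equation for critical points of the
Green function, which Lin--Wang [8] used for constant curvature.

\section{Proof of Theorem B}
\subsection{Preliminaries}

A meromorphic $1$-form is \emph{normalized} if its poles are simple and all its
periods are purely imaginary. A pole at $p_i$ is \emph{conical}, of angle
$\alpha_i$. Any other pole is \emph{smooth}, of angle $1$.

\head{Proposition 1 ([5]; see also [11, \S2]).} {\it A class lies in $\HH_J$ if
and only if there are a normalized form $\omega\neq0$ and a number $\lambda>0$,
$\lambda\ne1$, such that: the zero divisor of $\omega$ is
$\sum_{i\in J}(\alpha_i-1)p_i$; each $p_i$ with $i\notin J$ is a pole; and the
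residue at a pole of angle $\beta$ is $\beta$ or $-\lambda\beta$.}
\medskip

The poles are the $m$ extremal points of $K$. In [5] one has $\lambda>1$;
replacing $\omega$ by $-\omega/\lambda$ inverts $\lambda$. Since the residues sum
to zero, their signs determine $\lambda$, and $J$ must be admissible.

\head{Proposition 2.} {\it Let $\omega$ be a form with simple poles and zero set
$Z\neq\emptyset$.

(1) [1] Its deformations preserving the orders of the zeros and poles and the
residues are parametrized holomorphically, through their periods, by an open
subset of $H^1(X,Z;\C)$.

(2) [7, \S4.2] A zero of order $k+l$ can be split into zeros of orders $k$ and
$l$ by a surgery in an arbitrarily small neighborhood, without changing the
absolute periods.}
\medskip

Next let $X=\C/\Lambda$, $\Lambda=\Z+\tau\Z$, and let all angles be integers. Put
$D=\sum(\alpha_i-1)p_i$ and $N=\deg D$, and assume $N\ge3$. After a translation
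we choose lifts with $\sum(\alpha_i-1)p_i=0$ in $\C$. Let
$\theta=\theta(\cdot\,|\tau)$ be the odd theta function, so that
$\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$.
For $(x,y)\in\R^2$ put
\[ t=\frac{x+y\tau}{N},\qquad W(z)=\prod_i\theta(z-p_i)^{\alpha_i-1},\qquad
 \eta_{x,y}=\frac{W(z)\,e^{2\pi iyz}}{\theta(z-t)^N}\,dz. \]
The translations by $1$ and $\tau$ multiply $\eta_{x,y}$ by $\mu_1=e^{2\pi iy}$
and $\mu_2=e^{-2\pi ix}$. Up to a constant, it is the only form with divisor
$D-N\cdot t$ and multipliers of modulus one. Let $R(x,y)$ be its residue at $t$.

\head{Lemma 1.} {\it (1) Let $t\notin D$. Let $\gamma_1,\gamma_2$ be paths from
$z_0$ to $z_0+1$ and $z_0+\tau$ whose projections generate
$\pi_1(X\setminus\{t\})$, and put $I_k=\int_{\gamma_k}\eta_{x,y}$. If $x\notin\Z$
and
\begin{equation}\label{per}
 (e^{-2\pi ix}-1)I_1=(e^{2\pi iy}-1)I_2,
\end{equation}
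then the class lies in $\HH$.

(2) Suppose that a form $\omega$ as in Proposition 1 has just one negative
residue, at a smooth pole $t$. Then $f=\exp\int\omega$ is meromorphic on $\C$,
$df$ is a constant multiple of $\eta_{x,y}$, and $R(x,y)=0$.}

\step{Proof:} (1) Take the local primitive $f$ of $\eta_{x,y}$ with
$f(z_0)=I_2/(\mu_2-1)$. By \eqref{per}, $f(z_0)+I_k=\mu_kf(z_0)$, so continuation
along $\gamma_k$ multiplies $f$ by $\mu_k$. Hence $f$ is meromorphic on $\C$ with
multipliers $\mu_k$. It has a pole of order $N-1$ at $t$. A zero of $f$ is simple,
unless it is some $p_i$, where it has order $\alpha_i$. So $df/f$ satisfies
Proposition 1 with $J=\{i:f(p_i)\ne0\}$ and $\lambda=N-1$.

(2) All residues are integers, so $f$ is meromorphic. Its multipliers have modulus
one, and $df$ has divisor $D-N\cdot t$. $\Box$

\head{Lemma 2.} {\it The zero set of $R$ contains no real-analytic arc.}

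\step{Proof:} For independent complex variables $t,S$ put
$y=N(t-S)/(\tau-\bar\tau)$ and
\[ G(t,S)=\operatorname{Res}_{z=0}W(t+z)\,\theta(z)^{-N}e^{2\pi iyz}\,dz. \]
Then $R=0$ means $G(t,\bar t)=0$. The function $G$ is entire, and it is a
polynomial in $S$ whose leading coefficient is a nonzero multiple of $W(t)$. Its
zero set is invariant under $(t,S)\mapsto(t+\ell,S+\bar\ell)$, $\ell\in\Lambda$.
Let $U$ be a $\Lambda$-invariant union of small disjoint discs around the zeros of
$W$. By compactness,
\begin{equation}\label{bd}
 G(t,S)=0,\quad t\notin U\quad\Longrightarrow\quad|S-\bar t|\le C .
\end{equation}

Suppose that $G(t,\bar t)=0$ on an arc. Near a regular point of the arc there is a
holomorphic function $S(t)$ equal to $\bar t$ on it. By the identity theorem,
\[ G(t,S(t))=0,\qquad G(\overline{S(t)},\bar t\,)=0 . \]
The first identity shows that $S$ continues to an algebroid function on $\C$, with
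$k$ branches, say. All branches satisfy both identities. The second identity and
\eqref{bd} give $|S-\bar t|\le C$ whenever $\bar S\notin U$. Near a pole $S$ would
take all large values, so it has no poles. Thus the sum $\sigma$ of the branches
is entire. By \eqref{bd} the harmonic function $\sigma(t)-k\bar t$ is bounded off
$U$, and hence on $\C$. It is therefore constant, which is absurd. $\Box$

\subsection{Proof of Theorem B}

Fix $J$ and residues as in Proposition 1. Let $\NN$ be the space of marked
surfaces with such a form $\omega$. Being normalized imposes $2g$ real linear
conditions on the periods. So, by Proposition 2, $\NN$ is a real-analytic manifold
with
\[ \dim\NN=2(2g+|J|-1)-2g=2g+2|J|-2 . \]
Let $\Pi$ be the real-analytic map from $\NN$ to Teichm\"uller space that remembers
only $(X,p_1,\dots,p_n)$. Let $V(\omega)$ be the real vector space of functions
$\phi$ that are holomorphic except for at most simple poles at the smooth poles of
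$\omega$, and for which $\phi\omega$ has zero residues and imaginary periods.

\head{Lemma 3.} {\it The kernel of $d\Pi$ at $\omega$ is isomorphic to
$V(\omega)$.}

\step{Proof:} Cover $X$ by small discs $U_a$ so that each zero or pole lies in
only one of them. A tangent vector is a class in $H^1(X,Z;\C)$ with imaginary
absolute periods. Represent it by a constant \v Cech cocycle $c_{ab}$. The
deformation shifts the gluing of the local primitives of $\omega$ by $c_{ab}$. So
its image under $d\Pi$ is the class of the vector fields $c_{ab}/\omega$ in
$H^1(X,T_X(-\sum p_i))$.

This class vanishes exactly when $c_{ab}=h_a-h_b$, where the $h_a/\omega$ are
holomorphic vector fields vanishing at the $p_i$. Then the $dh_a$ glue to a form
$\phi\omega$ with $\phi\in V(\omega)$. Conversely, for $\phi\in V(\omega)$, local
primitives $h_a$ of $\phi\omega$ that vanish on $Z$ give such a cocycle. If its
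class in $H^1(X,Z;\C)$ is zero, the $h_a$ can be chosen to glue. Then $h/\omega$
is a global vector field vanishing at all $p_i$, so $\phi=0$. $\Box$

\head{Lemma 4.} {\it Let normalized forms $\omega_\nu$ be obtained from $\omega$
by surgeries in discs shrinking to a zero $p$. If $V(\omega)=0$, then
$V(\omega_\nu)=0$ for large $\nu$.}

\step{Proof:} Without smooth poles the space $V$ is always zero. Otherwise fix
small discs around the smooth poles. Suppose $0\ne\phi_\nu\in V(\omega_\nu)$, and
scale it so that its maximum modulus on the boundaries of these discs is $1$. Then
$|\phi_\nu|\le1$ outside the discs, and $z\phi_\nu$ is uniformly bounded inside
each of them. A subsequence converges on $X\setminus\{p\}$ to a nonzero function
$\phi$, which is bounded near $p$. Residues and periods pass to the limit, so
$\phi\in V(\omega)$, a contradiction. $\Box$

\step{Proof of Theorem B. Step 1: the upper bound.} There are finitely many
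choices of residues, and $\HH_J$ is the union of the images of the corresponding
spaces $\NN$. Hence $\dim\HH_J\le2g+2|J|-2$. For (1) it remains to find, for one
choice of residues, a form with $V(\omega)=0$. Indeed $\Pi$ is then an immersion
near $\omega$, and a local diffeomorphism if $2g+r=2$.

\step{Step 2: a form with one negative residue.} We select a pole $q$ whose angle
differs from the sum $B$ of the other extremal angles. We give $q$ the residue
$-B$, and every other pole its angle as residue.

We take $q$ conical if we can. If we cannot, each conical pole carries half of the
total extremal angle. By admissibility, either $r=0$ and $m\ge3$, or $r=1$ and the
conical pole has the integer angle $m-1\ge2$. We then take $q$ smooth. In this
case all angles are integers and $B\ge2$.

For each pole of angle $\beta$ other than $q$, take a unit disc with the form
$\beta\,dz/z$. Take one more with $-B\,dz/z$. Divide the boundary of the last disc
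into arcs of lengths $2\pi\beta$, and glue each arc to the whole boundary of the
corresponding disc. This gives a normalized form on the sphere with a single zero,
of order $m-2$ (a marked point if $m=2$).

To add a handle, slit a short segment of a level line of $\Re\int\omega$ issuing
from the zero, and reglue its two sides with their halves exchanged. The genus
rises by one and the order of the zero by two. The form stays normalized, and it
acquires a small nonzero period. Adding $g$ handles and splitting the zero gives a
point of $\NN$. If $g\ge1$, it has a period outside $2\pi i\Z$.

\step{Step 3: the case where $q$ is conical.} Let $\phi\in V(\omega)$ and write
$\phi\omega=dh$ locally. Near a smooth pole $\omega=dz/z$ in a suitable
coordinate, so $\phi=zh'$ and $h+\phi$ is holomorphic. Thus $\Re(h+\phi)$ is
single-valued and harmonic on $X$, hence constant. This gives
$d\phi=-\phi\omega$.

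If $\phi\ne0$, then $\omega=-d\phi/\phi$. So all periods lie in $2\pi i\Z$, and
every pole other than $q$ is a pole of $\phi$, hence smooth. The first conclusion
is false if $g\ge1$, and the second is false if $r\ge2$. So $V(\omega)=0$.

\step{Step 4: the case where $q$ is smooth.} Here $r\le1$, so $g\ge1$. Consider
first genus one, with the same poles and a single zero of order $m$. By Step 2,
the open part of this $\NN$ where some period lies outside $2\pi i\Z$ is not
empty. If $d\Pi$ were nowhere injective on it, the constant rank theorem would
give a real-analytic arc in a fiber of $\Pi$. By Lemmas 1(2) and 2, the point
$t=q$ is constant along the arc. Then $df$ is fixed up to a factor. So is $f$,
since it has a nontrivial multiplier. Thus $\omega$ is constant along the arc, a
contradiction.

So some form in genus one has $V(\omega)=0$. Add $g-1$ handles and split the zero,
applying Lemma 4 at each surgery. This proves (1).

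\step{Step 5: the sphere.} Let $W=\prod_{i\in J}(z-p_i)^{\alpha_i-1}$, of degree
$N$. In each case we use $\omega=df/f$.

If $r=2$, put the other two cone points at $0$ and $\infty$, with angles $a\ge b$.
Let $f=z^aP$, where $P(z)=\int_0^1s^{a-1}W(sz)\,ds$. Then $f'=z^{a-1}W$. So
Proposition 1 holds with $\lambda=(a+N)/b>1$ and saddle set
$\{i\in J:P(p_i)\ne0\}$. (This is Theorem 1(3).) Each $P(p_i)$ is a polynomial in
the positions. It is nonzero when they are all positive and $p_i$ is the smallest.
So the saddle set is $J$ on a nonempty Zariski open set.

If $r\le1$, put the other cone point, of angle $b$, at $\infty$. For $r=0$ let
$\infty$ be a smooth point and $b=1$. A primitive $f$ of $W$ that vanishes at no
$p_i$ works, with $\lambda=(N+1)/b$, unless $b=N+1$. In that case put the cone
point at $0$ instead, with $\infty$ smooth, and take the rational function
\[ f(z)=\int_0^z\zeta^{b-1}W(\zeta)(\zeta-t)^{-b-N-1}d\zeta,\qquad\lambda=b+N . \]
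If $f(p_i)$ vanished for all large $t$, all moments of $\zeta^{b-1}W\,d\zeta$ on
the segment $[0,p_i]$ would vanish, which is impossible. So a generic $t$ works.
$\Box$

\section{Proof of Theorem A}

If $k$ angles are not integers, then $r\ge k$ for every $J$. So Theorem B gives
all the negative statements, and only the converse in (2) remains. Suppose that it
fails. Then there is a sequence of tori, each with $n$ cone points of integer
angles, which are not in $\HH$ and for which $N\to\infty$. We omit the index of
the sequence and pass to subsequences freely.

We begin with a criterion for solving \eqref{per} near a point of $\Z^2$.

\head{Lemma 5.} {\it Suppose that for each torus we have $(x,y)\in\Z^2$ and paths
$\gamma_1,\gamma_2$ as in Lemma 1, and put
$I_k(\xi,\chi)=\int_{\gamma_k}\eta_{x+\xi,y+\chi}$. Assume that $I_k(0,0)\neq0$,
that $\varepsilon=I_1(0,0)/I_2(0,0)\to0$, and that
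\[ I_k(\xi,|\varepsilon|\sigma)/I_k(0,0)\to e^{h_k\xi}\qquad(k=1,2) \]
locally uniformly in $(\xi,\sigma)\in\R^2$, the pole staying off $D$ and the
paths. Put $b=\Im(h_1-h_2)-\pi$. If $b\ne0$ and $\pi/b\notin\Z$, then infinitely
many of the tori lie in $\HH$.}

\step{Proof:} We may assume $\varepsilon/|\varepsilon|\to e^{i\varphi}$. Divide
\eqref{per}, taken at $(x+\xi,y+|\varepsilon|\sigma)$, by $2i|\varepsilon|I_2$.
The equation converges locally uniformly to
\[ \sin(\pi\xi)\,e^{\xi\Re(h_1-h_2)}e^{i(\varphi+b\xi)}+\pi\sigma=0 . \]
The zeros of $\sin(\varphi+b\xi)$ form a progression with step $\pi/b\notin\Z$, so
one of them is not an integer. It gives a solution $(\xi,\sigma)$ with nonzero
Jacobian. By degree theory this solution persists along the sequence, and Lemma
1(1) applies. $\Box$
\medskip

Put $w_i=(\alpha_i-1)/N$, $t=u+v\tau$ and $E=\theta'/\theta$. For $(x,y)=N(u,v)$
we have $\eta_{x,y}=\Phi^Ndz$, where
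\[ \Phi(z)=\frac{\prod_i\theta(z-p_i)^{w_i}}{\theta(z-t)}\,e^{2\pi ivz}. \]
The modulus $|\Phi|$ is a function on $X$. The critical points of $\Phi$ are the
roots of the elliptic function
\begin{equation}\label{crit}
 \sum_iw_iE(z-p_i)-E(z-t)+2\pi iv .
\end{equation}

\head{Lemma 6.} {\it Fix $\tau$, distinct points $p_i$ and real weights $w_i>0$
with $\sum w_i=1$ and $\sum w_ip_i=0$. For $t$ in a dense open set, the roots of
\eqref{crit} are simple, avoid a given finite set, and give distinct values of
$|\Phi|$. For two roots $z_1(t),z_2(t)$, distinct in $X$, neither the real nor the
imaginary part of
\[ h=E(z_1-t)-E(z_2-t) \]
is constant on any open set.}

\step{Proof:} Let $(u,v)$ vary in $\C^2$, with coordinates $t=u+v\tau$ and
$S=u+v\bar\tau$. Suppose that $t$ stays in a compact set disjoint from the $p_i$
and that $|v|\to\infty$. Then \eqref{crit} has exactly one root within $O(1/v)$ of
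each of its poles $p_i,t$, and no others. So having a multiple root, or a root in
the given finite set, is a proper analytic condition. Such a condition holds on no
open subset of $\R^2$.

Suppose that $\Re h$ or $\Im h$ is constant on an open subset of $\R^2$, and put
$h^*(u,v)=\overline{h(\bar u,\bar v)}$. Then $h\pm h^*$ is constant nearby in
$\C^2$. This identity survives analytic continuation along any path on which
neither $(u,v)$ nor $(\bar u,\bar v)$ has a multiple root or $t$-coordinate in
$p_i+\Lambda$. The points allowed in this way form a connected set. We continue to
the points where $t$ lies in a small fixed disc and $S=S_0+k$, with $k$ a large
integer. Here the disc and $\bar S_0$ avoid the $p_i+\Lambda$. As $k\to\infty$ we
have $|v|\to\infty$. For a root $z$ we get, modulo $2\pi i\Z$ and using
\eqref{crit} in the second line,
\[ E(z-t)=\begin{cases}-E(t-p_j)+o(1)&\text{if $z$ is near }p_j,\\
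 \sum_iw_iE(t-p_i)+2\pi iv+o(1)&\text{if $z$ is near }t.\end{cases} \]
The two roots are near different poles. So, along a subsequence and as a function
of $t$, $h$ is an affine function plus $H(t)+o(1)$, where
\[ \pm H=E(t-p_j)-E(t-p_l)\ \ (j\neq l)\qquad\text{or}\qquad
 \pm H=E(t-p_j)+\sum_iw_iE(t-p_i). \]
The same formulas hold at $(\bar u,\bar v)$, whose $t$-coordinate is $\bar S$. They
show that $h^*$ is an affine function of $t$ plus $o(1)$. Hence $H''\equiv0$. This
is impossible, because $H$ has a pole.

Finally $\partial_u\log|\Phi(z_1)/\Phi(z_2)|=\Re h$, so the critical values of
$|\Phi|$ are distinct on a dense open set. $\Box$
\medskip

We shall use two standard facts about a limit $\Phi_\infty$ of the functions
$\Phi$. In formulas for $\Phi_\infty$, all parameters stand for their limits.

\step{Morse theory.} Suppose that $|\Phi_\infty|$ tends to infinity at the ends of
a surface and that the critical points of $\Phi_\infty$ are simple. They are
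saddles, since $\log|\Phi_\infty|$ is harmonic. The surface then deformation
retracts onto an embedded graph, with the zeros of $\Phi_\infty$ as vertices and
one edge through each saddle. On each edge $|\Phi_\infty|$ is largest exactly at
the saddle, which is crossed along the curve of steepest descent.

\step{Laplace's method.} Suppose that on a path $\gamma$ the maximum of
$|\Phi_\infty|$ is attained only at simple saddles $z_1,\dots,z_l$, crossed in
this way. Suppose that branches of $\Phi$ converge to $\Phi_\infty$ near them, and
that $|\Phi|\le|\Phi_\infty|+o(1)$ on $\gamma$. If holomorphic functions $F$
converge to $F_\infty$ near $\gamma$, then
\begin{equation}\label{lap}
 \int_\gamma F\Phi^Ndz=\sum_aC_a\big(F_\infty(z_a)+o(1)\big),\qquad
 |C_a|^{1/N}\to|\Phi_\infty(z_a)| .
\end{equation}
The numbers $C_a$ vary along the sequence but do not depend on $F$. A factor of
$\Phi$ with $w_i\to0$ is at most $1+o(1)$ in modulus, so it is harmless as long as
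$p_i$ stays away from the saddles. We apply \eqref{lap} to
\begin{equation}\label{F}
 F=\frac{\eta_{x+\xi,y+\chi}}{\eta_{x,y}}
 =\exp\Big((\xi+\chi\tau)\int_0^1E\Big(z-t-s\,\frac{\xi+\chi\tau}N\Big)ds
 +2\pi i\chi z\Big).
\end{equation}

\step{Proof of Theorem A.} Take $\tau$ in the standard fundamental domain. We may
assume that the $w_i$ converge, and that $p_i=u_i+v_i\tau$ with convergent real
$u_i,v_i$. We verify the hypotheses of Lemma 5, which gives the desired
contradiction.

\step{Case 1: $\tau$ converges.} Define $\Phi_\infty$ by the limit data, merging
points that coincide and dropping those of weight zero. Choose $t$ as in Lemma 6,
so that $t$ and the saddles avoid the limits of all the $p_i$. Consider the graph
of $|\Phi_\infty|$ in $X\setminus\{t\}$, and insert its edges in increasing order
of their saddle values. Exactly two edges close a cycle, and the others form a
spanning tree. Call these two edges $e_1,e_2$, in order, and their saddles
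$z_1,z_2$.

Let $\gamma_k$ be the cycle formed by $e_k$ and the tree. On $\gamma_k$ the
function $|\Phi_\infty|$ is largest exactly at $z_k$. The two cycles form a basis
of $H_1(X,\Z)$, so they share a vertex $z_0$. Based there, they generate
$\pi_1(X\setminus\{t\})$. Reverse $\gamma_2$ if necessary, change the basis of
$\Lambda$, and rescale. We may then assume that $\gamma_1,\gamma_2$ lift to paths
from $z_0$ to $z_0+1$ and $z_0+\tau$.

All this persists when $t$ moves slightly. By Lemma 6 we can therefore arrange
that $b=\Im\big(E(z_1-t)-E(z_2-t)\big)-\pi$ lies outside the countable set
excluded in Lemma 5.

Choose $(x,y)\in\Z^2$ with $(x+y\tau)/N\to t$, and adjust the end of $\gamma_2$ to
the varying $\tau$. By \eqref{lap},
$|\varepsilon|^{1/N}\to|\Phi_\infty(z_1)/\Phi_\infty(z_2)|<1$. For
$\chi=|\varepsilon|\sigma$ the function \eqref{F} tends to $e^{\xi E(z-t)}$. So
Lemma 5 applies with $h_k=E(z_k-t)$.

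\step{Case 2: $T=\Im\tau\to\infty$.} Choose a real number $v$ that is not
congruent modulo $1$ to the limit of any $v_i$. Take $x=0$ and integers $y$ with
$y/N\to v$. Replace the $p_i$ by the lifts with $v-1<v_i<v$ and bounded real part,
and number them by increasing height. On the strip between the heights of
$t-\tau$ and $t$, and within bounded distance of it, the product formula for
$\theta$ gives
\begin{equation}\label{strip}
 \Phi(z)=\text{const}\cdot
 \frac{e^{2\pi i\kappa z}\prod_i(1-e^{2\pi i(p_i-z)})^{w_i}}
 {(1-e^{2\pi i(t-z)})(1-e^{2\pi i(z-t+\tau)})}\,\big(1+O(e^{-\delta T})\big).
\end{equation}
Here $\delta>0$ and $\kappa=\sum_iw_i(y/N-v_i)$. The limit of $\kappa$ lies in
$(0,1)$, and it changes with slope $1$ when $v$ moves slightly. So we may exclude
countably many values of it. We require that, in the limit, $\kappa$ is not a sum
of some of the $w_i$, that $\kappa\ne\frac12$, and that $1/(1-2\kappa)\notin\Z$.
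Let $k$ be the first index with $w_1+\dots+w_k>\kappa$ in the limit.

\step{The path $\gamma_1$.} We may assume that each $p_i-p_k$ either converges, to
$q_i$ say, or tends to infinity. Let $A$ be the set of indices of the first kind.
Up to constant factors, $\Phi(p_k+z)$ tends to
\[ \Phi_\infty(z)=e^{2\pi i\kappa'z}\prod_{i\in A}(1-e^{2\pi i(q_i-z)})^{w_i},
 \qquad\kappa'=\kappa-\sum_{i<k,\ i\notin A}w_i . \]
By the choice of $k$ we have $0<\kappa'<\sum_{i\in A}w_i$. So $|\Phi_\infty|$
tends to infinity at both ends of $\C/\Z$. The critical points solve
$\sum_{A}w_i/(1-e^{2\pi i(z-q_i)})=\kappa'$. After excluding finitely many more
values of $\kappa$, for each possible $k$, they are simple and different from the
$q_i$. Let $\gamma_1$ be the cycle of the Morse graph, based at a vertex and
translated by $p_k$. Call its base point $z_0$. On this cycle $|\Phi_\infty|$ is
largest at saddles $z_1,\dots,z_l$ that are distinct modulo $1$.

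Near $\gamma_1$ we have $E(z-t)=\pi i+O(e^{-\delta T})$, for a possibly smaller
$\delta$, and this remains true if $t$ is moved by $o(T)$. By \eqref{F}, replacing
$y$ by $y+j$ for a fixed integer $j$ multiplies $\eta$ on $\gamma_1$ by a constant
times $e^{2\pi ij(z-p_k)}(1+o(1))$. The Vandermonde matrix
$(e^{2\pi ijz_a})_{0\le j<l,\ 1\le a\le l}$ is invertible. So for some $j$ we have
\[ \Big|\sum_aC_ae^{2\pi ijz_a}\Big|\ge c\max_a|C_a|, \]
with a fixed $c>0$. We replace $y$ by $y+j$, so that the terms of \eqref{lap} do
not cancel. Then $I_1(0,0)\ne0$, and
\[ I_1(\xi,\chi)/I_1(0,0)\to e^{\pi i\xi}\qquad\text{whenever }\chi T\to0 . \]

\step{The path $\gamma_2$.} Let $\gamma_2$ run from $z_0$ horizontally to the line
$\Re(z-t)=\frac12$, then up this line, then horizontally to $z_0+\tau$. With
$\gamma_1$ it generates $\pi_1(X\setminus\{t\})$. By \eqref{strip}, $\log|\Phi|$
is bounded above, up to $O(1)$, by a piecewise linear function of $\Im z$, with
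slope $2\pi(w_1+\dots+w_i-\kappa)$ above the first $i$ points. This slope is
negative below $p_k$ and positive above it. As $|\Phi|$ is periodic, we obtain
\begin{equation}\label{decay}
 |\Phi(z)|\le Ce^{-c|\Im(z-t)|}\,|\Phi(t+\tfrac12)|
 \qquad\text{on }\gamma_1\cup\gamma_2 .
\end{equation}
Up to constant factors, $\Phi(t+z)$ tends to $e^{\pi i(2\kappa-1)z}/\sin\pi z$. On
the line $z=\frac12+is$ this function has constant argument and modulus
$e^{-\pi(2\kappa-1)s}/\cosh\pi s$. So it has a unique maximum there. This is a
simple saddle, at which $\pi\cot\pi z=\pi i(2\kappa-1)$.

If $\chi T\to0$, the function \eqref{F} is bounded on $\gamma_2$. By
\eqref{decay}, only a bounded part of $\gamma_2$ near $t$ then contributes to
$I_2$. Thus \eqref{lap} gives $I_2(0,0)\neq0$ and
\[ I_2(\xi,\chi)/I_2(0,0)\to e^{\pi i(2\kappa-1)\xi}. \]
Moreover \eqref{decay} gives $|\varepsilon|\le e^{-c'TN}$ with $c'>0$, so
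$\chi=|\varepsilon|\sigma$ does satisfy $\chi T\to0$. Lemma 5 applies with
$b=\pi(1-2\kappa)$. $\Box$

\head{Remark 1:} A lower bound on $N$ beyond $N\ge3$ is really needed, as the
following counterexample shows.

\step{Proof of Theorem C.} The set $\HH$ has nonempty interior by Theorem B. For
the complement, take the torus $\C/(\Z+3\tau\Z)$ with cone points $-\tau,0,\tau$,
where $q=e^{2\pi i\tau}=-\epsilon$ and $\epsilon>0$ is small. Then $N=3$ and
$t=x/3+y\tau$. The function $W$ has the same zeros and multipliers as
$\theta(z|\tau)$, so it is a multiple of
$\sum_{k\in\Z}(-1)^kq^{k(k+1)/2}e^{(2k+1)\pi iz}$. Up to a nonvanishing factor,
$R$ equals
\[ (\partial_t+2\pi iy)^2W(t)-(2\pi i)^2c\,W(t),\qquad
 c=\frac{\theta'''(0|3\tau)}{(2\pi i)^2\theta'(0|3\tau)}=\frac14+O(\epsilon^3), \]
and $c$ is real. Put $\psi=\pi\Re t$ and
$A_k(y)=\big((k+\frac12+y)^2-c\big)\epsilon^{(k+1/2)y}$. Pairing the terms $k$ and
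$-k-1$, we see that $R$ is a nonvanishing multiple of
\[ Q=\epsilon^{y/2}\sum_{k\ge0}(-1)^kq^{k(k+1)/2}
 \big(A_k(y)e^{(2k+1)i\psi}-A_k(-y)e^{-(2k+1)i\psi}\big). \]
The zero set is invariant under $t\mapsto t+1$, $t+\tau$ and $-t$. So let
$0\le y\le\frac12$, and take $\psi$ modulo $\pi$.

We have $|\cos(2k+1)\psi|\le(2k+1)|\cos\psi|$. For $k\ge1$ we also have
$|A_k(y)-A_k(-y)|\le Ck^3y\,|\log\epsilon|\,\epsilon^{-(k+1/2)y}$. Hence, uniformly
as $\epsilon\to0$,
\[ \Re Q=y\cos\psi\,\big(1-y+(1+y)\epsilon^y+o(1)\big). \]
So a zero has $\psi=\pi/2$ or $y=0$. For $\psi=\pi/2$,
\[ \Im Q=y\big((1+y)\epsilon^y-(1-y)\big)
 -(1+y)(2+y)\epsilon^{1+2y}-(1-y)(2-y)\epsilon^{1-y}+O(\epsilon^2). \]
This is negative, because the first term is at most $0$ when
$\epsilon\le\frac19$. For $y=0$ we have $\Im Q=4\epsilon\sin3\psi+O(\epsilon^3)$
in the $C^1$ norm. This gives three simple zeros, near $0$, $\pi/3$ and $2\pi/3$.
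At these, $\partial_\psi\Re Q=0$ and $\partial_y\Re Q\ne0$.

Thus $R$ has exactly nine zeros on the torus, all nondegenerate. The same holds
for all nearby conformal classes. By the residue theorem, the nine points with
$(x,y)\in\Z^2$ are always zeros. So there are no others.

Suppose that such a class lies in $\HH_J$. Then either $|J|=3$ and $\omega$ has
three smooth poles, or $|J|=2$ and it has one smooth and one conical pole. After
replacing $\omega$ by $-\omega/\lambda$ if necessary, Lemma 1(2) applies, so
$(x,y)\in\Z^2$. Then $f$ is an elliptic function with a single double pole, that
is, $f=a\wp(z-t)+b$. Its critical points $p_1,p_2,p_3$ differ by points of order
two. But their differences are close to points of order three, a contradiction.
$\Box$

\head{Remark 2:} The number $N_0(n)$ comes from a compactness argument and is not
explicit. The following questions remain open.
\begin{enumerate}
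\item Which integer angle vectors on the torus are exceptional? Can $N_0$ be taken
independent of $n$?
\item For $g=0$ and $r=2$, is $\HH_J$ all of $\MM_{0,n}$? Off the Zariski open set
of Theorem B, the construction still gives an HCMU metric with the right angles,
but some of the intended saddle points become maxima.
\end{enumerate}

\end{document}
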